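\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\inst}{\langle{\mathbb V},d,D\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}

\begin{document}
\title{Optimally Edge-Connected Realizations\\ of Joint-Degree Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amanatidis, Green and Mihail characterized the joint-degree matrices that have a connected realization, and showed how to construct one. We consider the general problem in which every vertex of degree class $i$ must be joined to every vertex of degree class $j$ by $r_{ij}$ edge-disjoint paths. For arbitrary requirements $r_{ij}\ge2$ we give necessary and sufficient conditions and a polynomial time construction algorithm. In fact, whenever a 2-edge-connected realization exists, a single simple realization is optimal for all pairs of classes simultaneously, and its connectivities are given by a min-max formula. We also show that the problem is NP-complete when the requirements take the values $1$ and $h$, for any fixed $h\ge2$. This determines the complexity for every set of allowed positive requirements.
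\end{abstract}

\section{Introduction}

The classical realization problem asks for a simple graph with a given degree sequence. Edge-connectivity adds little difficulty to it: Edmonds \cite{Edm} showed that, for $h\ge2$, a graphic sequence has an $h$-edge-connected realization exactly when all its terms are at least $h$.

In the \emph{joint-degree matrix} version, we are given a partition ${\mathbb V}=\{V_1,\dots,V_k\}$ of $n\ge2$ vertices, a degree $d(V_i)$ for each class, and a symmetric matrix $D=(d_{ij})$. A \emph{realization} of $\inst$ is a simple graph in which the vertices of $V_i$ have degree $d(V_i)$, with $d_{ij}$ edges between $V_i$ and $V_j$ and $d_{ii}$ edges inside $V_i$. Here even connectedness is delicate. The main theorem of Amanatidis, Green and Mihail \cite{AGM} gives necessary and sufficient conditions for a connected realization, together with a polynomial time algorithm.

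Joint-degree matrices are used to model communication networks \cite{MKFV}. Such networks must survive link failures, and their core usually needs more protection than their periphery. Let $\lambda_G(u,v)$ be the maximum number of edge-disjoint $u$--$v$ paths in $G$, and let
\[
\lambda_G(V_i,V_j)=\min\{\lambda_G(u,v): u\in V_i,\ v\in V_j,\ u\ne v\}.
\]
(The case $i=j$ is ignored throughout if $|V_i|=1$.) The \emph{survivable realization} problem asks, given $\inst$ and integers $r_{ij}$, for a realization with $\lambda_G(V_i,V_j)\ge r_{ij}$ for all $i,j$. The problem of \cite{AGM} is the case $r\equiv1$. We solve the problem in time polynomial in $n$ for all requirements $r_{ij}\ge2$. One might expect different pairs of classes to compete for edges, but they do not: one realization is the best for all of them.

In Section \ref{sec:cond} we state the conditions and prove that they are necessary. In Section \ref{sec:split} we show how to split one contracted class into its vertices without losing connectivity. In Section \ref{sec:main} we give the algorithm and prove our main result, Theorem \ref{thm:main}. In Section \ref{sec:hard} we show that mixing the requirement $1$ with any larger value makes the problem NP-complete. Section \ref{sec:open} lists some open questions.

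\medskip\noindent\textbf{Related work.}
Realizability was characterized by Patrinos and Hakimi \cite{PH}; see also \cite{AGM,CDEM}. Connected realizations were also studied in \cite{Han}. A realization is a simple \emph{detachment} of the multigraph obtained by contracting the classes, and the closest earlier results concern detachments in which parallel edges are allowed. Nash-Williams \cite{NW} settled the case of a uniform requirement. For non-uniform requirements, Jord\'an and Szigeti \cite{JS} treated the detachment of a single node, extending theorems of Mader \cite{Mad} and Fleiner \cite{Fle}. Fukunaga and Nagamochi \cite{FN} treated Eulerian detachments. In our setting all nodes are detached, degrees may be odd, each new vertex has non-uniform requirements of its own, and the graph must be simple. We use the skew-supermodular framework of Frank \cite{Fra} and the minimal maximizer technique of Bern\'ath and Kir\'aly \cite{BK}. Obtaining a simple graph by sharing parallel edges evenly is familiar from the theory of amalgamations \cite{NW2}.

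\section{Conditions for Survivable Realization}\label{sec:cond}

Write $n_i=|V_i|$ and $\delta_i=d(V_i)$. An instance has a realization, and is called \emph{graphic}, if and only if the following hold \cite{PH,AGM}:\smallskip\\
{\it (i) Degree feasibility:} $2d_{ii}+\sum_{j\ne i}d_{ij}=n_i\delta_i$ for all $i$.\\
{\it (ii) Matrix feasibility:} $d_{ii}\le\binom{n_i}2$ for all $i$, and $d_{ij}\le n_in_j$ for $i\ne j$.\smallskip\\
In a \emph{multigraph realization}, loops and parallel edges are allowed.

A vertex of degree $\delta$ is an inner vertex of at most $\half\delta$ edge-disjoint paths. To retain this information when a class is contracted, we use node capacities. A \emph{network} $N$ is a connected multigraph in which some nodes are \emph{capacitated}, with an integer capacity $c(x)$ such that
\[
\deg(x)/3\le c(x)\le\deg(x)/2 .
\]
The other nodes are \emph{ordinary} and have $c(x)=\infty$. A \emph{packing} is a set of edge-disjoint paths in which each $x$ is an inner node of at most $c(x)$ paths. Let $\mu_N(x,y)$ be the largest size of a packing of $x$--$y$ paths. A \emph{separator} consists of a set $S$ of capacitated nodes and a set $F$ of edges, and costs $c(S)+|F|$. By Menger's theorem, $\mu_N(x,y)$ is the least cost of a separator with $x,y\notin S$ whose removal disconnects $x$ from $y$.

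For a node $s$, let $N^s$ be obtained by replacing $s$ with $\deg(s)$ ordinary nodes of degree one, one for each edge end at $s$. We call these the \emph{ports}, and denote their set by $P$. If $N$ is 2-edge-connected, every component of $N^s$ has at least two ports. Let $\rho_N(s)$ be the largest size of a packing in $N^s$ of paths that join two ports.

\begin{lemma}\label{lem:gallai}
We have
\[
\rho_N(s)=\min_S\Big(c(S)+\sum_C\half{|C\cap P|}\Big),
\]
where $S$ ranges over the sets of capacitated nodes of $N^s$, and $C$ over the components of $N^s-S$. A largest packing can be found in polynomial time.
\end{lemma}
\begin{proof}
Each $S$ clearly gives an upper bound. For equality we use Gallai's theorem \cite{Gal}: in any graph, the maximum number of vertex-disjoint paths joining two distinct vertices of a set $P$ is the minimum, over vertex sets $U$, of $|U|+\sum_C\half{|C\cap P|}$, where $C$ ranges over the components left by deleting $U$. The paths are found by a matching computation.

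Apply this after replacing each non-port node $x$ by a clique of $\min\{c(x),|P|\}$ copies, copies of adjacent nodes being adjacent. We get paths in $N^s$ that have distinct ends and obey the capacities. If two of them share an edge $xy$, delete it from both, join the two parts ending at $x$, join the two parts ending at $y$, and shortcut. This decreases the total length, so we reach a packing. Dropping from an optimal $U$ its ports, and the copies of any node not wholly in $U$, does not increase the bound. Since $|U|<|P|$, what remains corresponds to a set $S$.
\end{proof}

The \emph{class graph} $H$ has nodes $1,\dots,k$, with $d_{ij}$ edges between $i$ and $j$ and $d_{ii}$ loops at $i$. Call the instance \emph{bridgeless} if all $\delta_i\ge2$ and $H$ is 2-edge-connected. (A one-node graph counts as $h$-edge-connected for all $h$.) This is clearly necessary for a 2-edge-connected realization. For a bridgeless instance, make $H$ a network: node $i$ is ordinary if $n_i=1$, and has capacity $n_i\half{\delta_i}$ otherwise. With the convention $\mu_H(i,i)=\infty$, define
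\[
\rho_i=\begin{cases}\rho_H(i)&\text{if } n_i=2,\\ \delta_i&\text{otherwise,}\end{cases}
\qquad\quad
\Lambda_{ij}=\min\{\rho_i,\ \rho_j,\ \mu_H(i,j)\}.
\]
In any 2-edge-connected network $\mu\ge2$, because a cut node of capacity $1$ has degree at most $3$ and so is incident with a bridge. Also $\rho_i\ge2$ by Lemma \ref{lem:gallai}, as all capacities in $H$ are at least $2$. Hence $\Lambda_{ij}\ge2$.

\medskip\noindent{\it Necessary and Sufficient Conditions:} Requirements $r_{ij}\ge2$ can be met if and only if the instance is graphic and bridgeless, and $r_{ij}\le\Lambda_{ij}$ for all $i,j$.\medskip

Sufficiency is Theorem \ref{thm:main}. Necessity follows from the next lemma.

\begin{lemma}\label{lem:upper}
Every multigraph realization $G$ of a bridgeless instance satisfies $\lambda_G(V_i,V_j)\le\Lambda_{ij}$.
\end{lemma}
\begin{proof}
Let $u\in V_i$ and $v\in V_j$. Contracting the classes and shortcutting turns edge-disjoint paths into a packing, so $\lambda_G(u,v)\le\min\{\delta_i,\delta_j,\mu_H(i,j)\}$. If $V_i=\{u,u'\}$, the same argument gives $\lambda_G(u,u')\le\rho_H(i)$. For any third vertex $v$, we have $\min\{\lambda_G(u,v),\lambda_G(u',v)\}\le\lambda_G(u,u')$.
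\end{proof}

\section{Splitting a Degree Class}\label{sec:split}

In this section $N$ is a 2-edge-connected network, and $s$ is a capacitated node with port set $P$. To \emph{split} $s$ along a partition of $P$ is to identify the ports of each part into a new ordinary node. Let $r$ be a symmetric integer function on pairs of ordinary nodes of $N$, with $0\le r\le\mu_N$. A splitting \emph{preserves} $r$ if $\mu\ge r$ still holds afterwards. When we say that it preserves $\mu$, we mean the case $r=\mu_N$.

\subsection*{Cut functions}

Let $W$ be the set of ordinary nodes of $N^s$, including the ports. The \emph{trace} of $Y\subseteq W$ is $Y\cap P$. Let $g(Y)$ be the least cost of a separator between $Y$ and $W\sm Y$ in $N^s$. We say that $Y$ \emph{divides} a set if it contains some but not all of its elements. Two sets $Y,Z$ have four \emph{corners}, which form two \emph{opposite} pairs: $Y\cap Z$ with $W\sm(Y\cup Z)$, and $Y\sm Z$ with $Z\sm Y$. Three sets $Y_1,Y_2,Y_3$ have four \emph{cells}: $C_0=Y_1\cap Y_2\cap Y_3$ and, for $i=1,2,3$, the set $C_i$ of elements lying in $Y_i$ only.

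The following inequalities are well known for edge cuts. The second one extends to networks because $c(x)\ge\deg(x)/3$.

\begin{lemma}\label{lem:g}
If $K,K'$ are opposite corners of $Y,Z$, then $g(Y)+g(Z)\ge g(K)+g(K')$. For any three sets,
\begin{equation}\label{eq:three}
g(Y_1)+g(Y_2)+g(Y_3)\ge g(C_0)+g(C_1)+g(C_2)+g(C_3).
\end{equation}
\end{lemma}
\begin{proof}
Put a midpoint on every edge. Then $g(Y)$ is the minimum, over all sets $\hat Y$ obtained by adding midpoints to $Y$, of a sum of terms
\[
\varphi(\hat Y)=\min\{|B\cap\hat Y|,\ |B\sm\hat Y|,\ b\},\qquad\text{where } |B|\le3b.
\]
There is a term for each capacitated $x$, where $B$ is the multiset of midpoints next to $x$ and $b=c(x)$. There is also a term for each half-edge at a node of $W$, where $B$ consists of its two ends and $b=1$. By taking corners or cells of optimal sets $\hat Y$, it suffices to prove both inequalities for one term $\varphi$, on the ground set $B$.

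The first holds because $\varphi$ is symmetric and is a concave function of cardinality. For the second, say that exactly $j$ of the three values $\varphi(Y_i)$ are less than $b$. Each of these equals $|S_i|$, where $S_i$ is $Y_i$ or its complement. If $j=0$, the left side is $3b\ge|B|$, which suffices. If $j$ is $1$ or $2$, the sets $S_i$ together contain $j+1$ cells, and each of the other $3-j$ cells contributes at most $b$. If $j=3$, either every cell lies in some $S_i$ and we are done, or one cell is $B\sm\bigcup S_i$ and each other cell lies in two of the $S_i$. In the latter case, bound the first cell's contribution by $|\bigcup S_i|$ and the others by their sizes. The total is at most $\sum|S_i|$.
\end{proof}

Let $R(Y)=\max\{r(x,y):x\in Y,\ y\notin Y\}$, or $0$ if there is no such pair. It is standard \cite{Fra} that any $Y,Z$ have opposite corners $K,K'$ with $R(Y)+R(Z)\le R(K)+R(K')$. For $Q\subseteq P$, define
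\[
p(Q)=\max\{R(Y)-g(Y): Y\cap P=Q\},\qquad t=\max_Q p(Q).
\]
By Menger's theorem, \emph{a splitting preserves $r$ if and only if $p(Q)\le0$ for every union $Q$ of its parts}. Likewise, by considering separators without $s$ and with $s$, the assumption $r\le\mu_N$ is equivalent to
\begin{equation}\label{eq:hyp}
p(\emptyset)=0\quad\text{and}\quad t\le c(s).
\end{equation}
We have $p(Q)=p(P\sm Q)$. Adding or removing a port changes $g$, and hence $p$, by at most $1$. In particular $p(Q)\le|Q|$. By Lemma \ref{lem:g},
\begin{equation}\label{eq:skew}
p(X)+p(Y)\le\max\{p(X\cap Y)+p(X\cup Y),\ p(X\sm Y)+p(Y\sm X)\}.
\end{equation}
Maximizing $p(Q)$ subject to $Q_1\subseteq Q\subseteq Q_2$ takes $O(|W|^2)$ minimum cut computations. Minimal sets on which $p$ reaches a given value can therefore be found greedily.

Suppose $t\ge1$. Call $Y\subseteq W$ \emph{critical} if $R(Y)-g(Y)=t$, and call its trace a \emph{maximizer}. Both notions are closed under complementation. We use three facts.
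\begin{itemize}
\item[(F1)] Every critical set contains a port. Two critical sets $Y,Z$ have opposite corners $K,K'$ that are both critical and satisfy $g(Y)+g(Z)=g(K)+g(K')$.
\item[(F2)] If a critical set $Y$ is partitioned into $Y_1,Y_2$, then $g(Y_i)\ge g(Y)$ for some $i$.
\item[(F3)] No maximizer divides a minimal maximizer. The minimal maximizers are disjoint, there are at least two, and each has at least $t$ ports.
\end{itemize}
Here (F1) follows from $p(\emptyset)=0$ and the inequalities for $R$ and $g$. Fact (F2) holds because $R(Y_i)\ge R(Y)$ for some $i$. Fact (F3) follows from \eqref{eq:skew}, symmetry and $p(Q)\le|Q|$.

\begin{lemma}\label{lem:four}
Let $t\ge1$, and partition $P$ into nonempty sets $Q_0,\dots,Q_3$. Suppose that $g(Y)\ge1$ whenever the trace of $Y$ is some $Q_i$. Then $Q_0\cup Q_1$, $Q_0\cup Q_2$ and $Q_0\cup Q_3$ are not all maximizers.
\end{lemma}
\begin{proof}
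Otherwise, take critical sets $Y_i$ with traces $Q_0\cup Q_i$, so that the cell $C_i$ has trace $Q_i$. Call an element of $W$ \emph{stray} if it lies in no cell, and choose the $Y_i$ with the fewest strays. No port is stray.

Let $K$ be a critical corner of two of the sets. It consists of one cell and a set $T$ of strays. The third set or its complement, call it $Y$, contains this cell and avoids $T$. As $K\sm Y=T$ is not critical, (F1) shows that $Y\cup T$ is critical. Replacing $Y$ by $Y\cup T$ moves $T$ into a cell. Hence $T=\emptyset$.

By (F1), for each $i<j$ we thus get two cells that are opposite corners of $Y_i,Y_j$, and whose $g$-values add up to $g(Y_i)+g(Y_j)$. They are $\{C_i,C_j\}$ or $\{C_0,C_l\}$, where $l$ is the third index. These three pairs form a triangle or a star. Complementing two of the $Y_i$ permutes the cells, so we may assume that the triangle avoids $C_0$, or that the star has center $C_0$.

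For the triangle, adding the three equations and using \eqref{eq:three} gives $g(C_0)\le0$. For the star, all corners $Y_i\cap Y_j$ and $W\sm(Y_i\cup Y_j)$ are cells, so there are no strays. Then $W\sm Y_3=C_1\cup C_2$, and by (F2) we may assume $g(C_1)\ge g(Y_3)$. Since $g(Y_1)+g(Y_2)=g(C_0)+g(C_3)$, inequality \eqref{eq:three} gives $g(C_2)\le0$. Both cases contradict the hypothesis.
\end{proof}

\subsection*{Classes of size two}

To split $s$ in two, we look for pairs of ports that should be sent to different vertices. Suppose we have disjoint pairs in $X\subseteq P$, and every $Y\subseteq X$ divides at most $p(X)-p(Y)$ of them. We call such pairs \emph{good for $X$}. Since $Y$, $Y\cap X$ and $X\sm Y$ divide the same pairs, \eqref{eq:skew} gives the following.
\begin{itemize}
\item[(F4)] Given pairs that are good for $X$, every $Y\subseteq P$ divides at most $p(Y^*)-p(Y)$ of them, for some $Y^*\in\{Y\cup X,\ Y\sm X\}$.
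\end{itemize}

\begin{lemma}\label{lem:pairs}
Suppose $p(Y)<p(X)$ for all $Y\subsetneq X$, and $2m\le\min\{|X|,\,p(X)+1\}$. Then we can efficiently find $m$ pairs that are good for $X$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $C\subseteq X$, let $f(C)=p(X)-\max\{p(Y):Y\subseteq X\sm C\}$. Then $f(\emptyset)=0$, and adding an element increases $f$ by $0$ or $1$. Call $C$ \emph{independent} if $f(C)=|C|$. Subsets of independent sets are independent, and so are all singletons. For $Y\subseteq X$, we have $f(C\sm Y)\le p(X)-p(Y)$.

Take any $C\subseteq X$ of size $2m$. If it is independent, pair it up arbitrarily. Then $Y$ divides at most $|C\sm Y|=f(C\sm Y)$ pairs, as required.

Otherwise, delete two elements at a time for as long as $C$ can be kept dependent, and let $|C|=2i$ at the end. All subsets of $C$ of size at most $\max\{1,2i-2\}\ge i$ are independent. Pair up $C$ arbitrarily. These $i$ pairs are good for $X$, because $Y$ divides at most $\min\{i,|C\sm Y|\}\le f(C\sm Y)$ of them.

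As $C$ is dependent, there is a minimal $X'\subseteq X\sm C$ with $p(X')\ge p(X)-2i+1$. We have $2(m-i)\le p(X')\le|X'|$, so induction gives $m-i$ pairs good for $X'$. By (F4), a set $Y\subseteq X$ divides at most $p(Y^*)-p(Y)$ of these, where $Y^*\subseteq X$ agrees with $Y$ on $C$. It divides at most $p(X)-p(Y^*)$ pairs in $C$. So the $m$ pairs together are good for $X$.
\end{proof}

We also need to control parallel edges. A \emph{bundle} is either the two ports of a loop at $s$, or the set $P_x$ of all ports adjacent to a non-port node $x$ with $\deg(x)-|P_x|<2c(x)$. This inequality always holds for ordinary $x$. A splitting in two is \emph{fair} if it shares every bundle as evenly as possible.
\begin{itemize}
\item[(F5)] No critical set divides a bundle.
\end{itemize}
Indeed, moving ports does not affect $R$, and for a divided bundle it can decrease $g$. This is obvious for loops and for ordinary $x$. For capacitated $x$, take an optimal $\hat Y$ in the proof of Lemma \ref{lem:g}. Of the edge ends at $x$ that do not lead to ports, some number $a<c(x)$ are on the minority side. If $P_x$ is divided, the terms of $x$ and $P_x$ add up to at least $a+1$. Moving $P_x$ and its midpoints to the majority side reduces this to $a$.

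\begin{lemma}\label{lem:two}
Let $\deg(s)=2\delta$ and $c(s)=2\half\delta$, where $\delta\ge2$. Then we can efficiently find a fair splitting of $s$ into nodes $u,v$ of degree $\delta$ that preserves $r$ and has $\mu(u,v)\ge\rho_N(s)$.
\end{lemma}
\begin{proof}
We must choose the set $A$ of the $\delta$ ports of $u$, with $p(A)\le0$. A \emph{transversal} of a set of pairs is a set that divides all of them.

\smallskip\noindent\textbf{Step 1: a matching on the ports.}
Take a packing of $\rho_N(s)$ paths between ports. Call a path \emph{short} if it has exactly one inner node. Suppose two ports $a,a'$ adjacent to $x$ are not on short paths, and $x$ carries fewer than $c(x)$ short paths. Then we can introduce the path $axa'$ as follows. If both ports are used, join the remainders of their paths at $x$ and shortcut. If one is used, discard its path. If neither is used, then $x$ is saturated, and we discard a non-short path through $x$. Repeat this while possible.

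Now the ports at any node $x$ that are not on short paths are all unused, or there is at most one. So we can extend the end pairs of the paths to a perfect matching $M$ of $P$ that has $\half{|B|}$ pairs inside each bundle $B$. Every transversal of $M$ is fair and gives $\mu(u,v)\ge\rho_N(s)$. Each component of $N^s$ contains a path of the packing, so
\begin{equation}\label{eq:pos}
g(Y)\ge1\quad\text{if $Y\ne\emptyset$ and its trace lies in a transversal of $M$.}
\end{equation}
We are done if a transversal $A$ of $M$ has $p(A)\le0$. Assume that this never happens. In particular $t\ge1$.

\smallskip\noindent\textbf{Step 2: the minimal maximizers.}
By Lemma \ref{lem:pairs}, each minimal maximizer has $\half t$ good pairs, and $\lceil t/2\rceil$ if it has more than $t$ ports. Applying (F4) to the minimal maximizers one after another, we see that any $A$ divides at most $t-p(A)$ of all these pairs. The union of two matchings is bipartite, so some transversal of $M$ divides all of them. Hence there are fewer than $t$ pairs.

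It follows that $t$ is odd, that all minimal maximizers have exactly $t$ ports, and that there are only two of them if $t\ge3$. Also $t<\delta$, since $t$ is odd and $t\le2\half\delta$.

Fix two minimal maximizers $X,Z$. The \emph{units} are $X$, $Z$ and the singletons of all other ports. There are at least four units. We claim:
\begin{itemize}
\item[$(*)$] If $A$ has $(t\pm1)/2$ ports in each of $X,Z$ and $p(A)\ge1$, then the union of the units in which $A$ has a majority is a maximizer.
\end{itemize}
Indeed, since $p(X)=|X|$, inequality \eqref{eq:skew} gives $p(A\cup X)\ge p(A)+|X\sm A|$ or $p(A\sm X)\ge p(A)+|X\cap A|$. Do the same with $Z$. Each step gains at least $(t-1)/2$, and the total gain is at most $t-1$. So both steps follow the majority, and we end at a maximizer.

Match $t-1$ ports inside $X$, and $t-1$ inside $Z$. Together with $M$, these pairs form even cycles and paths of odd length. The ends of the paths define a perfect matching $M^*$ on the units. For any choice of one unit from each pair of $M^*$, a suitable 2-coloring of the paths and cycles gives a transversal of $M$ as in $(*)$, with a majority in exactly the chosen units. Hence \emph{the union of every such choice is a maximizer}.

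\smallskip\noindent\textbf{Step 3: a dominating pair.}
Fix one choice, and a critical set $Y$ whose trace is its union. For $I\subseteq M^*$, let $T_I$ and $T'_I$ be the unions of the chosen and of the unchosen units in the pairs of $I$. Put $J=M^*\sm I$. Say that $I$ \emph{dominates} if, for some critical $Y'$ with trace $T_I\cup T'_J$, the conclusion of (F1) holds for the corners $Y\cap Y'$ and $W\sm(Y\cup Y')$. Their traces $T_I,T'_I$ are then maximizers. By (F1), $I$ or $J$ dominates, since $Y'$ may be complemented.

We show that a single pair dominates. If $t\ge3$, every maximizer contains exactly one of $X,Z$. So $\{X,Z\}$ is a pair of $M^*$, and it dominates because the set of remaining pairs cannot. If $t=1$, some proper subset $I$ dominates, as $|M^*|\ge2$. If $|I|\ge2$, partition it into nonempty sets $I_1,I_2$. Were neither to dominate, their complements would. Then any two of $T_{I_1},T_{I_2},T_J$ would have a maximizer as their union. By \eqref{eq:pos}, this contradicts Lemma \ref{lem:four}, with fourth part $T'_{M^*}$. So we can shrink $I$ to a single pair.

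For this pair, put $K=Y\cap Y'$, $K'=W\sm(Y\cup Y')$, $U=Y\sm Y'$ and $U'=Y'\sm Y$. The sets $K,K'$ are critical and have $t$ ports each, both $U$ and $U'$ contain ports, and $g(Y)+g(Y')=g(K)+g(K')$. Applying \eqref{eq:three} to $Y$, $Y'$ and $W\sm S$ gives
\begin{equation}\label{eq:add}
g(S)\ge g(S\cap U)+g(S\cap U')\qquad\text{for all }S\subseteq U\cup U'.
\end{equation}

\noindent\textbf{Step 4: one exchange.}
Step 2 provides transversals $A_1,A_2$ of $M$ that contain all ports of $U$ and none of $U'$. The set $A_1$ has $(t+1)/2$ ports in $K$ and $(t-1)/2$ in $K'$, and for $A_2$ these numbers are interchanged. Let
\[
A=A_1-a+b,\qquad\text{where } a\in U\cap P\ \text{ and }\ b\in(K'\cap P)\sm A_1 .
\]
By (F5), each bundle lies in one of $K,K',U,U'$. As $A_1$ is fair, a bundle in $U$ has at most one port. As $A_1$ has a minority in $K'$, we can take $b$ outside all bundles, or in a bundle where $A_1$ has a minority. Then $A$ is fair.

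Suppose $p(A)\ge1$. By $(*)$ and complementation, some critical set $S$ has trace $(U'\cap P)+a$. It shares no port with $K$ or $K'$, so by (F1) we may remove these two sets from $S$. Now $S\subseteq U\cup U'$, and $S$ meets both $U$ and $U'$. Then \eqref{eq:pos} and \eqref{eq:add} contradict (F2). So $A$ preserves $r$.

It remains to bound $\mu(u,v)$. For $L\subseteq W$, let $\sigma(L)=|L\cap A|-|L\cap(P\sm A)|$, and define $\sigma_1,\sigma_2$ in the same way from $A_1,A_2$. Moving a port changes $g$ by at most $1$, so
\[
\mu(u,v)=\min_{L\cap P=A}g(L)=\delta-\max_{L\subseteq W}\big(\sigma(L)-g(L)\big).
\]
With $\varepsilon=\delta-\rho_N(s)$, we know that $\sigma_1,\sigma_2\le g+\varepsilon$. We must show that $\sigma\le g+\varepsilon$.

Let $x\in K$ belong to a pair attaining $R(K)$. If $x\in K_1\subseteq K$, then
\[
g(K_1)\ge R(K)-|K_1\cap P|=g(K)+|(K\sm K_1)\cap P|.
\]
Use this and Lemma \ref{lem:g}, with $K_1=K\cap L$ if $x\in L$ and $K_1=K\sm L$ otherwise. We find that replacing $L$ by $L\cup K$, respectively $L\sm K$, decreases $g$ by at least the number of ports moved. So it does not decrease $\sigma-g$. The same holds for $K'$, so we may assume that $L$ divides neither $K$ nor $K'$.

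If $L$ avoids $K'$, then $\sigma(L)\le\sigma_1(L)$. If $L$ contains $K'$ and avoids $K$, then $\sigma(L)\le\sigma_2(L)$. If $L$ contains both, let $S=W\sm L$. Then
\begin{align*}
\sigma(L)=-\sigma(S)&\le\sigma_1\big(W\sm(S\cap U')\big)+|S\cap\{a\}|\\
&\le g(S\cap U')+\varepsilon+g(S\cap U)\ \le\ g(L)+\varepsilon,
\end{align*}
by \eqref{eq:pos} and \eqref{eq:add}. This proves that $A$ is as required.

The construction uses only polynomially many transversals of $M$. An algorithm tests each one as it arises, and stops if $p\le0$ on it.
\end{proof}

\subsection*{Larger classes}

We first ignore the connectivity among the new nodes. When $s$ is the only capacitated node, the next lemma follows from \cite{JS}. The case $t\ge2$ of its proof adapts an argument of \cite{BK}.

\begin{lemma}\label{lem:pieces}
We can efficiently split $s$ into $c(s)$ nodes of degree $2$ or $3$, preserving $\mu$ and 2-edge-connectivity.
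\end{lemma}
\begin{proof}
Subdivide every edge by an ordinary node, and let $r=\mu_N\ge2$. Preserving $r$ then also preserves 2-edge-connectivity. Write $c=c(s)$. While $c\ge2$, we detach a set $Q$ of ports as a new ordinary node, with no requirements, and decrease $c$ by $1$. We take $|Q|=2$ if $|P|<3c$, and $|Q|=3$ if $|P|=3c$. The new function $p$ is $Y\mapsto\max\{p(Y),p(Y\cup Q)\}$. By \eqref{eq:hyp}, we need $p(Q)\le0$, and if $t=c$ we also need every maximizer to divide $Q$. As we can try all $Q$, it suffices to prove that one exists. This is trivial if $t=0$.

\smallskip\noindent\textbf{Case 1:} $t=1$. Every component of $N^s$ has a subdivision node, so $N^s$ is connected; otherwise $t\ge2$. As $|P|\ge4$, Lemma \ref{lem:four} shows that any three ports include a pair $Q$ with $p(Q)\le0$. If we need a triple, tentatively detach such pairs until three or six ports remain; throughout, $t\le1$. Three remaining ports form a triple with $p\le0$. For six, Lemma \ref{lem:two} with $\delta=3$ supplies one. Detaching does not decrease $p$ on sets of remaining ports, so this triple also works for the original $p$.

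\smallskip\noindent\textbf{Case 2:} $t\ge2$. Let $X_1,\dots,X_q$ be the minimal maximizers, so that $qt\le|P|$, and pick $a_i\in X_i$. Every maximizer divides any set that meets all the $X_i$. By \eqref{eq:skew}, if $|Q\cap X_1|=1$ and $Q\cup X_1$ is not a maximizer, then
\begin{equation}\label{eq:peel}
p(Q)\le\max\{0,\ p(Q\sm X_1)-1\}.
\end{equation}
The set $X_1+a_2$ divides $X_2$, so it is not a maximizer, and $p(\{a_1,a_2\})\le0$. If $|P|<3c$, this pair works, since $t=c$ forces $q=2$. If $|P|=3c$ and $q\ge3$, then \eqref{eq:peel} similarly gives $p(\{a_1,a_2,a_3\})\le0$, and $t=c$ forces $q=3$.

Finally let $|P|=3c$ and $q=2$. We may assume $|P\sm X_1|>t$. By \eqref{eq:skew}, the union of two intersecting sets satisfying $p(Y)=|Y|$ satisfies it too. Since $P\sm X_1$ does not satisfy it, some $e\in P\sm(X_1+a_2)$ has $p(\{a_2,e\})\le1$. Take $Q=\{a_1,a_2,e\}$. The set $Q\cup X_1$ meets both minimal maximizers, so it is not a maximizer, and \eqref{eq:peel} gives $p(Q)\le0$.
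\end{proof}

\begin{lemma}\label{lem:large}
Let $\deg(s)=m\delta$ and $c(s)=m\half\delta$, where $m\ge3$ and $\delta\ge2$. Then we can efficiently split $s$ into a set $V_s$ of $m$ nodes of degree $\delta$, preserving $\mu$, so that $\mu(u,v)=\delta$ for all distinct $u,v\in V_s$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:pieces} to all capacitated nodes other than $s$. A solution for the resulting network remains a solution when the pieces are identified again, since each piece is traversed by at most one path. So assume that $s$ is the only capacitated node.

Call a component of $N^s$ \emph{small} if it has at most $\delta$ ports. By Lemma \ref{lem:gallai}, all but at most one of its ports can be paired by edge-disjoint paths. Join a leftover port to these paths by a shortest path, so that one pair becomes a triple. Now replace each small component by a loop at $s$ for each pair and, for the triple, by a new node with three edges to $s$, called a \emph{tripod}. This keeps 2-edge-connectivity, and keeps $\mu$ between nodes of the other components. We solve this network first.

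Apply Lemma \ref{lem:pieces} to $s$, and merge the pieces into $m$ nodes of degree $\delta$. This is possible because the number of pieces of degree $3$ is $m$ for odd $\delta$ and $0$ for even $\delta$. Call the resulting multigraph $G$. A \emph{move} on $u,v\in V_s$ identifies them and splits them again by Lemma \ref{lem:two}, preserving $\lambda$ among all other nodes. Let $\rho(u,v)\ge\lambda_G(u,v)$ be the value of $\rho$ at the identified node. After the move, cuts separating $u$ from $v$ have size at least $\rho(u,v)$, and other cuts are unchanged. So $G$ stays 2-edge-connected.

By fairness, a move never decreases the number of distinct neighbors of a tripod. If $u$ is a repeated neighbor and $v$ a non-neighbor, it increases that number. As $m\ge3$, we may therefore assume from now on that every tripod has three distinct neighbors.

Let $\kappa\ge2$ be the minimum of $\lambda_G$ over pairs in $V_s$, and call $u,v$ \emph{weak} if $\lambda_G(u,v)=\kappa$. A move on a weak pair with $\rho(u,v)>\kappa$ increases $\kappa$ or reduces the number of weak pairs. Make such moves while possible, and suppose that we stop with $\kappa<\delta$.

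For a weak pair $u,v$, consider the components obtained when the identified node is replaced by its ports. Let a component $C$ have $e(C)=e_u(C)+e_v(C)\ge2$ ports, of which $e_u(C)$ come from $u$. Then
\[
\kappa\le\sum_C\min\{e_u(C),e_v(C)\}\le\sum_C\half{e(C)}=\rho(u,v)=\kappa .
\]
So $e_u(C),e_v(C)\ge\half{e(C)}$ for all $C$, and exactly $2(\delta-\kappa)$ components are \emph{odd}, meaning that $e(C)$ is odd. An odd component with no node of $V_s$ is not a tripod, so it has $e(C)>\delta$. One with a node of $V_s$ has $e(C)\ge\kappa$. As $\half\kappa\ge\kappa/3$, there are at most three odd components. Hence there are exactly two, $\kappa=\delta-1$, both have $\delta-1\le e(C)\le\delta+1$, and one has $e(C)\le\delta$.

Choose a weak pair $u,v$ and an odd component $C$ with $e(C)\le\delta$ so that $C$, as a component of $G-u-v$, has the fewest nodes. It contains some $w\in V_s$. Since $\kappa\ge\min\{\lambda_G(u,w),\lambda_G(w,v)\}$, we may assume that $u,w$ is weak. The graph $G-C-u$ is connected, so one of the two odd components of the pair $u,w$, say $C'$, lies in $C-w$. By minimality $e(C')=\delta+1$. Thus $\delta$ is even, $e(C)=\delta-1=\kappa$, and $e_u(C)\ge e_u(C')\ge\delta/2$. But $e(C)=\kappa$ shows that $v,w$ is weak as well, so likewise $e_v(C)\ge\delta/2$. This contradicts $e(C)=\delta-1$. Hence the moves end with $\kappa=\delta$.

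Now restore the small components. Edge-disjoint paths through loops and tripods lift to them. So every cut dividing $V_s$ still has size at least $\delta$, and $\mu$ is preserved between nodes outside the small components. Let $x$ lie in a small component $C$, and consider an $x$--$y$ cut. If it does not divide $V_s$, it is a cut of $N$, so suppose that it does.

If $y\notin C$, the cut has size at least $\delta\ge\mu_N(x,y)$. If $y\in C$, let $\alpha$ be the number of cut edges with no end in $C$. Among the edges from $C$ to $V_s$, a majority end on one side of the cut, and $\beta\le\delta/2$ end on the other. Moving all of $C$ to the majority side would give a cut of size $\alpha+\beta$ that divides $V_s$. So $\alpha\ge\delta-\beta\ge\beta$. Instead, move everything outside $C$ to the majority side. This removes $\alpha$ edges, adds at most $\beta$, and yields an $x$--$y$ cut of $N$. So the original cut had size at least $\mu_N(x,y)$.
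\end{proof}

\section{Joint-Degree Matrix Survivable Realization}\label{sec:main}

We split the classes one at a time, the best connected first. The next lemma shows that this does no harm to classes of size two that are still waiting.

\begin{lemma}\label{lem:wait}
Let a 2-edge-connected network $N'$ be obtained from $N$ by splitting $s$ into nodes with pairwise $\mu_{N'}\ge h$. Let $x\ne s$ have degree $2\delta$ and capacity $2\half\delta$. If $\rho_N(x)\ge h$, then $\rho_{N'}(x)\ge h$.
\end{lemma}
\begin{proof}
Suppose that a set $S$ gives a value less than $h$ in Lemma \ref{lem:gallai} for $N'$ and $x$. The new nodes are ordinary, so they are not in $S$. They do not all lie in one component, or $S$ would give the same value in $N$. Let $C_1,C_2$ be components containing new nodes $s_1,s_2$, and having $e_1,e_2$ ports. Then
\[
h\le\mu_{N'}(s_1,s_2)\le c(S)+\min\{e_1,e_2\}\le c(S)+\half{e_1}+\half{e_2}+1\le h .
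\]
So $e_1=e_2=q$ is odd, $h=c(S)+q$, and every other component has at most one port.

At least $h$ edges leave each $C_i$ in $N'$, so each sends at least $c(S)$ edges to $S$. Since $\deg(x)\ge2h$, at least $2c(S)$ other components have exactly one port. Each of these sends an edge to $S$, because $N'$ has no bridge. Hence $4c(S)\le\sum_{y\in S}\deg(y)\le3c(S)$, so $S=\emptyset$. There are then no one-port components, so $\delta=q=h$, and $x$ separates $s_1$ from $s_2$. This gives $h\le c(x)=h-1$, a contradiction.
\end{proof}

The algorithm has two phases. Phase 1 builds a multigraph realization $G$, and does not use matrix feasibility. Phase 2 makes $G$ simple by means of the following operation. Take one pair of vertices, or two disjoint pairs, each pair inside a class. Regard $G$ as a multigraph realization of the finer instance whose classes are these pairs and all the remaining singletons. To \emph{resplit} the pairs is to replace $G$ by the output of Phase 1 on that instance. We write $m(u,v)$ for the number of $u$--$v$ edges.

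\medskip\noindent\textbf{Algorithm Optimal Realization} $({\mathbb V},d,D)$\\
\textbf{Phase 1:} let $N=H$;\\
\hspace*{1em}\textbf{for} each $i$ with $n_i\ge2$, in non-increasing order of $\rho_i$\\
\hspace*{2.5em}split node $i$ into $V_i$, preserving $\mu$, by Lemma \ref{lem:two} or Lemma \ref{lem:large};\\
\hspace*{1em}let $G=N$;\\
\textbf{Phase 2: while} $G$ is not simple\\
\hspace*{1em}\textbf{Case 1: if} some $u$ has a loop\\
\hspace*{2.5em}resplit $\{u,v\}$, for any other $v$ in the class of $u$;\\
\hspace*{1em}\textbf{Case 2: elseif} $m(u,x)\ge m(v,x)+2$ for distinct $u,v,x$, with $u,v$ in one class\\
\hspace*{2.5em}resplit $\{u,v\}$;\\
\hspace*{1em}\textbf{Case 3: else} find $u,w$ with $m(u,w)\ge2$;\\
\hspace*{2.5em}find $v\ne z$ with $m(v,z)=0$, in the classes of $u$ and $w$ respectively;\\
\hspace*{2.5em}resplit $\{u,v\}$ and $\{w,z\}$ together;\\
output $G$.

\begin{thm}\label{thm:main}
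For every graphic and bridgeless instance, Algorithm Optimal Realization outputs, in time polynomial in $n$, a simple realization $G$ with
\[
\lambda_G(V_i,V_j)=\Lambda_{ij}\qquad\text{for all }i,j.
\]
Consequently, $G$ meets every system of requirements $(r_{ij})$ that is met by any realization, even by a multigraph realization.
\end{thm}
\begin{proof}
We show that Phase 1 maintains three invariants, all true for $H$:
\begin{itemize}
\item[(a)] $N$ is 2-edge-connected;
\item[(b)] $\rho_N(i)\ge\rho_i$ for every unsplit class of size two;
\item[(c)] $\mu_N(x,y)\ge\Lambda_{ij}$ for distinct nodes $x,y$ coming from classes $i,j$.
\end{itemize}
Suppose that $s$ is split. By (b) and Lemmas \ref{lem:two} and \ref{lem:large}, the new nodes have pairwise $\mu\ge\rho_s\ge2$. A separator of cost less than $\rho_s$ therefore leaves them in one component, and so it was already a separator before the splitting. This gives (a), and it gives (c) whenever $\Lambda_{ij}\le\rho_s$. If $\Lambda_{ij}>\rho_s$, then by our ordering $x$ and $y$ were already ordinary, and $\mu(x,y)$ is preserved. For (b), apply Lemma \ref{lem:wait} with $h=\rho_i\le\rho_s$. By (c) and Lemma \ref{lem:upper}, Phase 1 ends with $\lambda_G(V_i,V_j)=\Lambda_{ij}$.

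Now consider Phase 2. As $G$ is 2-edge-connected, each finer instance is bridgeless. By what we just proved and Lemma \ref{lem:upper}, resplitting does not decrease $\lambda_G$ for any pair of finer classes. Each $\lambda_G(V_i,V_j)$ is a minimum of such values, so it stays equal to $\Lambda_{ij}$.

In Case 1, the vertex $v$ exists by matrix feasibility. By fairness, resplitting removes the loops at the vertices involved, and no case creates a loop. Once the loops are gone, we claim that every iteration decreases $\Phi=\sum_{\{x,y\}}m(x,y)^2$. Resplitting leaves the multiplicity inside each pair unchanged, and shares the edges from the pair to each uninvolved vertex evenly. So $\Phi$ decreases in Case 2.

In Case 3, the vertices $v,z$ exist by matrix feasibility. As Case 2 does not apply, $u,v,w,z$ are distinct, $m(u,w)=2$, and $m(u,z)=m(v,w)=1$. The four edges between the two pairs form a bundle in the first splitting, since $2\delta-4<4\half\delta$ for every $\delta$. So that splitting gives two of them to each new vertex, and the second makes all four multiplicities equal to $1$. Their contribution to $\Phi$ drops from $6$ to $4$, and the rest of $\Phi$ does not increase.

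Hence there are $O(n^4)$ iterations, each taking polynomial time. The last assertion follows from Lemma \ref{lem:upper}.
\end{proof}

\noindent\textbf{Remark 1:} The bound $\min\{\delta_i,\delta_j,\mu_H(i,j)\}$ holds for each individual pair of vertices. So if $\rho_i=\delta_i$ for all $i$, for example if no class has size two, then $\lambda_G(u,v)\ge\lambda_{G'}(u,v)$ for every realization $G'$ and all vertices $u,v$.\medskip

For a uniform requirement the conditions simplify, and we obtain the counterpart for simple graphs of the theorem of Nash-Williams \cite{NW}.

\begin{cor}
Let $h\ge2$. A graphic instance has an $h$-edge-connected realization if and only if all $\delta_i\ge h$, the class graph $H$ is $h$-edge-connected, and no cut node $i$ of $H$ has $n_i=2$ and $\delta_i=h$ with $h$ odd.
\end{cor}
\begin{proof}
The first two conditions are clearly necessary, so assume them. Call $i$ \emph{special} if $n_i=2$ and $\delta_i=h$ is odd. Special nodes have capacity $h-1\ge2$, and all other nodes have capacity at least $h$. So $\mu_H\ge h$ everywhere exactly when no special node is a cut node. It remains to show that in this case $\rho_H(i)\ge h$ whenever $n_i=2$.

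Suppose that $S$ gives a value less than $h$ in Lemma \ref{lem:gallai}. If $S=\emptyset$, at least two components have an odd number of ports. Each has at least $h$ ports, and $3\half h\ge h$, so there are exactly two. The value is then $\delta_i-1$, so $\delta_i=h$, both components have $h$ ports, and $i$ is a special cut node. Otherwise $S$ is a single special node $l$, and no component has two ports. Each of the at least $2h$ ports is then adjacent to $l$, or lies in a component that sends at least $h-1\ge2$ edges to $l$. As $\deg(l)=2h$, we get $d_{il}=2h>4$, contrary to matrix feasibility.
\end{proof}

\section{Requirements Equal to One}\label{sec:hard}

It is natural to ask for one algorithm that covers both Theorem \ref{thm:main} and the theorem of \cite{AGM}, by allowing all positive requirements. Unless P${}={}$NP, there is no such polynomial time algorithm. Our reduction is modeled on that of Frederickson and Ja'Ja' for tree augmentation \cite{FJ}.

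\begin{thm}\label{thm:hard}
For every fixed $h\ge2$, survivable realization with all $r_{ij}\in\{1,h\}$ is NP-complete, even if the classes have distinct degrees.
\end{thm}
\begin{proof}
Membership in NP is clear. We reduce from 3-dimensional matching \cite{Kar}. Here we are given triples in $X\times Y\times Z$, where $|X|=|Y|=|Z|$ and every element occurs in a triple, and we ask for a set of triples covering each element exactly once.

Build a tree whose root has a child $z$ for each $z\in Z$, a child $a_x$ for each $x\in X$, and a child $b_y$ for each $y\in Y$. For each triple $\tau=(x,y,z)$, give $z$ two children $a_\tau,b_\tau$. Define lists $L(a_\tau)=\{b_\tau,b_y\}$ and $L(a_x)=\{b_\tau:x\in\tau\}$. Replace every tree edge by $h-1$ paths of length two, and make every vertex so far a class of its own. For each $a$-leaf $a$, add a class $V_a$ of $|L(a)|$ vertices, with one edge to each leaf in $L(a)+a$. Give all these classes distinct degrees of polynomial size, each exceeding the number of edges specified at the class. Complete the degrees by edges to one further class, of degree $1$. Require $h$ between tree nodes, and $1$ elsewhere.

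In a connected realization, every vertex of $V_a$ has at least one of the $|L(a)|+1$ edges to the tree. So exactly one vertex has two, and it forms a \emph{link} between two leaves of $L(a)+a$. Every choice of links arises from a connected realization. Since $2(h-1)\ge h$, the requirements hold exactly when, for each tree edge, some link joins its two sides.

There are twice as many leaves as links. So the leaf edges are all served exactly when each $a$ is linked to a member of $L(a)$, and these members are distinct. In that case, select $\tau$ if $b_\tau$ is linked to some $a_x$. A triple $\tau=(x,y,z)$ is selected exactly when $a_\tau$ is linked to $b_y$. Thus such choices of links correspond to the sets of triples covering $X$ and $Y$ exactly once. Finally, the edge from the root to $z$ is served exactly when a selected triple contains $z$.
\end{proof}

\noindent\textbf{Remark 2:} Fix any set $\mathcal R$ of positive integers from which the requirements are drawn. The problem is polynomial if $\mathcal R=\{1\}$, by \cite{AGM}, and if $1\notin\mathcal R$, by Theorem \ref{thm:main}. In every other case it is NP-complete, by Theorem \ref{thm:hard}.

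\section{Further Directions}\label{sec:open}

Our requirements depend only on the classes. By Remark 1, requirements on individual vertices are no harder for bridgeless instances, unless some class of size two has $\rho_i<\delta_i$. Then one of its vertices may gain connectivity at the expense of the other. Is the problem still polynomial in that case?

Real topologies have many vertices of degree one. The proof of Theorem \ref{thm:hard} also gives requirement $1$ to classes of larger degree. We do not know the complexity when $r_{ij}=1$ is allowed only if $\delta_i=1$ or $\delta_j=1$.

Finally, we made no attempt to optimize the running time, and a faster construction would be useful for topology generation.

\end{document}
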